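\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=4cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CP{\mathbb{C}P}
\def\dd{\mathrm{d}}
\def\Ham{\operatorname{Ham}}
\def\Hof{\mathrm{Hof}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}

\begin{document}
\pagestyle{headings}

\title[Sobolev metrics on Hamiltonian groups]{Sobolev metrics on Hamiltonian groups and vanishing of the geodesic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $W^{s,p}$ norm of Hamiltonian functions induces a right-invariant distance on the Hamiltonian group of a closed symplectic $2n$-manifold. We show that this distance vanishes identically when $s<1$ and $sp\le n$, and is a genuine metric in all other cases. In particular, all the metrics between those of the Euler and the SQG equations are nondegenerate. We also treat volume preserving groups, and bound the Hofer norm by Sobolev norms which do not control the supremum.
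\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A norm on functions assigns a length to every Hamiltonian isotopy, and hence defines a right-invariant distance on $\Ham(M)$. This distance may collapse. It is nondegenerate for the uniform norm (Hofer \cite{Hof}, Lalonde and McDuff \cite{LM}) and identically zero for the $L^p$ norms, $p<\infty$ (Eliashberg and Polterovich \cite{ElP}). Michor and Mumford \cite{MM} found the same collapse on full diffeomorphism groups, which raised the problem of locating it on the Sobolev scale. For compactly supported diffeomorphisms of $\RR^d$, $d\ge2$, the solution was completed by Jerrard and Maor \cite{JM1,JM2}: the $W^{s,p}$ distance vanishes exactly when $s<1$ and $sp\le d$.

Much less is known for the groups of hydrodynamics. Denote by $d_{s,p}$ the distance on $\Ham(M)$ induced by the $W^{s,p}$ norm of the Hamiltonian. It is a metric for elementary reasons if $s\ge1$, and by comparison with Hofer's metric if $sp>2n$. Bauer, Harms and Preston \cite{BHP} proved that $d_{1/2,2}$ vanishes. On a surface the geodesics of $d_{1/2,2}$ solve the surface quasi-geostrophic (SQG) equation, those of $d_{1,2}$ solve the Euler equation, and the exponents $1/2<s<1$ correspond to the generalized SQG equations. To our knowledge this range has remained open in every dimension. We give the answer for all exponents.

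\begin{thm}\label{T:main}
Let $s\ge0$ and $1\le p<\infty$. If $s<1$ and $sp\le n$, then $d_{s,p}$ vanishes identically on $\Ham(M)$. In all other cases it is a metric.
\end{thm}

So the relevant dimension is that of Lagrangian submanifolds. In the Riemannian case $p=2$ it is customary to measure the velocity field, and the volume preserving groups can be included.

\begin{thm}\label{T:hilbert}
Let $\mathcal G$ be the Hamiltonian group, or the group of exact volume preserving diffeomorphisms, of a closed connected manifold $M$. Equip $\mathcal G$ with the right-invariant metric given by the $H^\sigma$ norm of the velocity. The geodesic distance vanishes identically if $\dim M=2$ and $\sigma\le-1/2$, or if $\dim M\ge3$ and $\sigma<0$. In all other cases it is a metric.
\end{thm}

For $n<sp<2n$ the space $W^{s,p}$ contains unbounded functions. Nevertheless its norm controls Hofer's geometry. Below $[\,\cdot\,]_{s,p}$ is the homogeneous Sobolev norm and $\phi_H$ is the time-one map of $H$.

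\begin{thm}\label{T:hofer}
Let $0<s\le1$ and $n<sp<2n$. There is $C=C(n,s,p)$ such that every compactly supported Hamiltonian $H$ on $\RR^{2n}$ satisfies
\[
 \|\phi_H\|_{\Hof}\le C\Big(\int_0^1[H_t]_{s,p}\,\dd t\Big)^{\alpha},\qquad \alpha=\frac{2}{2+2n/p-s}.
\]
\end{thm}

\begin{thm}\label{T:qm}
Let $0<s\le1$, $1\le p<\infty$ and $(n,s,p)\ne(1,1,1)$. The Calabi quasimorphism on $\Ham(\CP^n)$ is Lipschitz with respect to $d_{s,p}$ if $sp>n$, and is not continuous otherwise. In particular, $d_{s,p}$ has infinite diameter on $\Ham(\CP^n)$ when $sp>n$.
\end{thm}

For $s=1$ this concerns the hydrodynamical $L^p$ metric, whose diameter was studied in \cite{ER} and, for the sphere, in \cite{BS}. Comparison with Hofer's metric gives infinite diameter on $\CP^n$ only for $p>2n$. We do not decide whether the diameter is finite for $p\le n$.

\medskip

The vanishing construction resembles one of Khanevsky \cite{Kh}. To show that certain quasimorphisms are not Hofer continuous, he superposes many thin copies of one Hamiltonian with no triple overlaps. Their effects add up, while the norm sees only two copies at a time. A similar pattern appears twice here. Many thin slabs with bounded overlap push an open set away at almost no cost, except for narrow necks along Lagrangian disks. Many nested bumps around these disks then carry the necks away, again at almost no cost. The earlier arguments \cite{ElP,BHP} cut a Hamiltonian off near a moving hypersurface, which is cheap only for $sp\le1$. Passing from a hypersurface to Lagrangian necks gives the sharp range.

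The lower bounds come from averaging over translated copies of a Lagrangian, together with Chekanov's theorem \cite{Che}. The fact that only the values of a Hamiltonian along a fixed Lagrangian matter appears in work of Usher \cite{Us}. Theorem~\ref{T:hofer} also uses Sikorav's trick (see \cite[Section 5.6]{HZ} and \cite{BIP}), and the fact that the complement of a fine Lagrangian grid is symplectically small. The latter phenomenon is due to Biran \cite{Bi}; see \cite{SSVZ,OS} for Lagrangian planes and product grids.

\section{Preliminaries}\label{S:prelim}

For a function $F$ on a $d$-dimensional Riemannian manifold and $0<s<1$ put
\[
 [F]_{s,p}=\Big(\iint\frac{|F(a)-F(b)|^p}{\dist(a,b)^{d+sp}}\,\dd a\,\dd b\Big)^{1/p},
\]
and put $[F]_{1,p}=\|\dd F\|_{L^p}$. The Sobolev norm is $\|F\|_{s,p}=\|F\|_{L^p}+[F]_{s,p}$, and $\|F\|_{0,p}=\|F\|_{L^p}$. For $s>1$ any of the usual definitions may be taken: we only need that the norm dominates $\|\dd F\|_{L^1}$ on $M$. We use the following standard facts, for $0<s\le1$ (see \cite{DPV}).

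\begin{enumerate}
\item[(a)] On $M$, multiplication by a smooth function and composition with a diffeomorphism are bounded, uniformly over compact families. For functions supported in a fixed compact subset of a chart, the norm is comparable to the Euclidean one.
\item[(b)] On $M$ we have $\|F\|_{s,p}\le C\|F\|_{C^0}^{1-s}\|F\|_{C^1}^{s}$.
\item[(c)] For fixed $F\in C_c^\infty(\RR^n\times\RR^n)$ and all $g\in C_c^\infty(\RR^n)$ we have $\|F(x,y)g(x)\|_{s,p}\le C_F\|g\|_{s,p}$.
\item[(d)] On $\RR^d$ we have $\|F(\cdot+h)-F\|_{L^p}\le C|h|^s[F]_{s,p}$.
\item[(e)] If $sp<d$ and $F\in C^\infty_c(\RR^d)$, then $\|F\|_{L^q}\le C[F]_{s,p}$ for $1/q=1/p-s/d$.
\end{enumerate}

For $s<1$, (b) follows by splitting the integral at distance $\|F\|_{C^0}/\|F\|_{C^1}$. For (c) use $\int_{\RR^n}(|\xi|^2+|\eta|^2)^{-n-sp/2}\dd\eta=C|\xi|^{-n-sp}$. For (d) write $h=k+(h-k)$ and average over $|k-h/2|\le|h|/4$.

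\medskip

In Darboux coordinates Hamilton's equations are $\dot x=-\partial_yH$, $\dot y=\partial_xH$. Define
\[
 \nu_{s,p}(\psi)=\inf\Big\{\int_0^1\|H_t\|_{s,p}\,\dd t\ \Big|\ \phi_H=\psi\Big\},\qquad d_{s,p}(\phi,\psi)=\nu_{s,p}(\phi\psi^{-1}).
\]
Concatenation and time reversal show that $\nu_{s,p}$ is subadditive and symmetric. The Hofer norm $\|\cdot\|_{\Hof}$ is defined in the same way with $\max H_t-\min H_t$ as the integrand. It is conjugation invariant, and
\begin{equation}\label{E:lip}
 \|\phi_H\phi_G^{-1}\|_{\Hof}\le2\int_0^1\max|H_t-G_t|\,\dd t .
\end{equation}

A map $h$ \emph{displaces} a set $A$ if $h(A)\cap A=\emptyset$. The displacement energy $e(A)$ is the infimum of the Hofer norms of such maps. Chekanov's theorem \cite{Che} states that $e(L)>0$ for every closed Lagrangian submanifold $L$ of $M$ or of $\RR^{2n}$.

A volume preserving diffeomorphism is \emph{exact} if it is generated by vector fields whose contractions with the volume form are exact. Both groups in Theorem~\ref{T:hilbert} are simple, by theorems of Banyaga and Thurston \cite{Ba}. The next lemma is the argument of \cite{ElP}. Its use for metrics which are only right-invariant appears in \cite{BHP}.

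\begin{lem}\label{L:comm}
Let $\mathcal G$ be one of these groups. Let $\nu:\mathcal G\to[0,\infty)$ be subadditive and symmetric, and suppose that for every $f$ there is $C_f$ with $\nu(fhf^{-1})\le C_f\,\nu(h)$ for all $h$. If a nonempty open set $U$ is displaced by elements with arbitrarily small $\nu$, then $\nu\equiv0$.
\end{lem}

\begin{proof}
Fix noncommuting $f,g\in\mathcal G$ supported in $U$, and let $h$ displace $U$. The map $k=hf^{-1}h^{-1}$ is supported in $h(U)$, so it commutes with $f$ and $g$. Therefore $[f,g]=[fk,g]$. Since $fk=(fhf^{-1})h^{-1}$, we get
\[
 \nu([f,g])\le(1+C_g)\,\nu(fk)\le(1+C_g)(1+C_f)\,\nu(h).
\]
Hence $\nu([f,g])=0$. The zero set of $\nu$ is thus a nontrivial normal subgroup, so it is all of $\mathcal G$.
\end{proof}

By (a), the lemma applies to $\nu_{s,p}$ for $0<s\le1$.

\section{Slab construction}\label{S:slab}

\subsection{The cutoffs}

We start with the classical fact that points of $\RR^n$ have zero Sobolev capacity. In the critical case it is a first instance of adding many copies with no overlap.

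\begin{lem}\label{L:cap}
Let $0<s\le1$. Suppose that $sp<n$, or that $sp=n$ and $p>1$. For every $\varepsilon>0$ there is a smooth function $g:\RR^n\to[0,1]$, supported in the $\varepsilon$-ball and equal to $1$ near the origin, with $\|g\|_{s,p}<\varepsilon$.
\end{lem}

\begin{proof}
Fix a compactly supported $b:\RR^n\to[0,1]$ equal to $1$ near the origin, and put $b_\lambda(x)=b(\lambda x)$. Write $[b]_{s,p}=\|Db\|_{L^p}$. Here $Db=\dd b$ if $s=1$, and otherwise $Db$ is the function $(b(x)-b(x'))/|x-x'|^{n/p+s}$ on $\RR^n\times\RR^n$. We have $[b_\lambda]_{s,p}=\lambda^{s-n/p}[b]_{s,p}$. If $sp<n$, take $g=b_\lambda$ with $\lambda$ large.

Let $sp=n$. Choose a shell $E=\{\delta<|\cdot|<1/\delta\}$ in the domain of $Db$ such that the $L^p$ norm of $Db$ outside $E$ is below $\varepsilon/3$. By scale invariance the same holds for $Db_\lambda$ and $E/\lambda$. Pick $\lambda_1,\dots,\lambda_N$ for which the shells $E/\lambda_j$ are disjoint, and let $g=\frac1N\sum_jb_{\lambda_j}$. All $N$ copies contribute to the value at the origin, whereas
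\[
 [g]_{s,p}\le N^{1/p-1}[b]_{s,p}+\varepsilon/3 .
\]
This is below $2\varepsilon/3$ for large $N$. If all $\lambda_j$ are large, the support and the $L^p$ norm of $g$ are as small as required.
\end{proof}

\subsection{Vanishing}\label{S:van}

Let $s<1$ and $sp\le n$. The $L^p$ norm is dominated by $\|\cdot\|_{s,p}$ for every $s>0$, so we may assume $s>0$. Note that Lemma~\ref{L:cap} applies, since $sp=n$ forces $p>1$.

Pick a Darboux chart which contains the cube $\{|x|,|y|\le6r\}$. In this subsection $|\cdot|$ is the maximum norm on $\RR^n$. Let
\[
 U=\{|x|<r,\ |y|<r\},\qquad V=\{|x|<5r,\ |y|<2r\}.
\]
We will displace $U$ by maps with arbitrarily small $\nu_{s,p}$.

Fix a function $F$, compactly supported in $V$, which equals $3ry_1$ on $\{|x|\le4r,\ |y|\le r\}$. Let $\psi_t$ be its flow and $\psi=\psi_1$. Then $\psi^{-1}(U)$ is the translate of $U$ by $3r$ in the direction $x_1$, so
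\begin{equation}\label{E:psi}
 \psi^{-1}(U)\subset\{x_1>2r\}.
\end{equation}

\underline{Step I:} \emph{the slabs.}
Let $0<w<\ell/2$ and $\ell<r$. Choose a smooth function $\tau:\RR\to[0,\ell]$, supported in $[0,2\ell]$, with $|\tau'|\le1$ everywhere and $|\tau'|=1$ at the points of $[0,2\ell]$ whose distance from $\ell\ZZ$ is at least $w$. Fix a cutoff function $\kappa$, supported in the chart and equal to $1$ on $\{|x|,|y|\le5r\}$. Put
\[
 Z=4r\,\kappa\sum_{i=1}^n\sum_{k\in\ZZ}\tau(x_i-2k\ell),\qquad \phi=\phi_Z .
\]
Thus $Z$ is a sum of about $nr/\ell$ copies of one Hamiltonian supported in a thin slab. At most $n$ of them are nonzero at any point. Hence $\|Z\|_{C^0}\le4nr\ell$, and $\|Z\|_{C^1}$ is bounded independently of $\ell$ and $w$. By (b),
\begin{equation}\label{E:cost}
 \nu_{s,p}(\phi)\le C\ell^{1-s},
\end{equation}
where $C$ depends on neither $\ell$ nor $w$.

A trajectory starting in $U$ keeps $x$ fixed, and each $y_i$ moves with constant speed at most $4r$. In particular it stays in the region where $\kappa=1$. If the distance from some $x_i$ to $\ell\ZZ$ is at least $w$, then $y_i$ changes by exactly $4r$, and the endpoint lies outside $V$. Consequently
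\begin{equation}\label{E:neck}
 \phi(U)\subset\{|x|<r\},\qquad \phi(U)\cap V\subset\{\,|x-c|<w\text{ for some }c\in\Lambda\,\},
\end{equation}
where $\Lambda$ is the finite set of points $c\in\ell\ZZ^n$ with $|c|\le2r$. So $\phi(U)$ crosses $V$ only in narrow necks along the Lagrangian disks $\{x=c\}$.

\underline{Step II:} \emph{the necks.}
Given $\varepsilon>0$, fix $\ell$ with $C\ell^{1-s}<\varepsilon$. This fixes $\Lambda$. Adding translates of the function from Lemma~\ref{L:cap}, we obtain $g\in C_c^\infty(\RR^n)$ which equals $1$ near $\Lambda$ and has arbitrarily small norm $\|g\|_{s,p}$. Let $\theta_t$ be the flow of
\[
 G_t=\big(F\cdot g(x)\big)\circ\psi_t^{-1},
\]
and $\theta=\theta_1$. By (a) and (c), $\|G_t\|_{s,p}\le C'\|g\|_{s,p}$, where $C'$ depends only on $F$. We fix $g$ so that $\nu_{s,p}(\theta)<\varepsilon$.

Only now do we choose $w$, so small that $g=1$ on the $w$-neighborhood of $\Lambda$. This does not affect \eqref{E:cost}.

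\underline{Step III:} \emph{the composition.}
Let $W$ be the union of $M\setminus\supp F$ and of the points of $V$ with $|x-c|<w$ for some $c\in\Lambda$. It is open, and $Fg=F$ on $W$. Since $F$ is preserved by its own flow, $G_t=F$ on $\psi_t(W)$. It follows that $\theta_t=\psi_t$ on $W$.

By \eqref{E:neck} we have $\phi(U)\subset W$. Therefore
\[
 \theta\phi(U)\cap U=\psi\phi(U)\cap U=\psi\big(\phi(U)\cap\psi^{-1}(U)\big),
\]
which is empty by \eqref{E:psi} and \eqref{E:neck}. So $\theta\phi$ displaces $U$, and $\nu_{s,p}(\theta\phi)<2\varepsilon$. Lemma~\ref{L:comm} gives $\nu_{s,p}\equiv0$. This proves the first half of Theorem~\ref{T:main}.

\subsection{Volume preserving maps}\label{S:vol}

Let $\dim M\ge3$ and $\sigma<0$, and let $\mathcal G$ be the exact volume preserving group. Here the slabs can be arranged so that no necks are left.

Pick a chart with the standard volume form which contains the Euclidean ball of radius $6r$. Let $\kappa$ be supported in the chart and equal to $1$ on the ball of radius $5r$. Put
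\[
 a=4r\ell\,\kappa\sin(x_1/\ell),\qquad b=-4r\ell\,\kappa\cos(x_1/\ell),
\]
\[
 X=(\partial_1a)\,\partial_2-(\partial_2a)\,\partial_1+(\partial_1b)\,\partial_3-(\partial_3b)\,\partial_1 .
\]
The contraction of $X$ with the volume form is exact. On the ball of radius $5r$ we have $X=4r\big(\cos(x_1/\ell)\,\partial_2+\sin(x_1/\ell)\,\partial_3\big)$. So the time-one map moves every point of the ball of radius $r$ by exactly $4r$, and displaces this ball.

As $\ell\to0$, the fields $X$ stay uniformly bounded and tend to zero as distributions. The inclusion $L^2\subset H^\sigma$ is compact, hence $\|X\|_{H^\sigma}\to0$. Push-forward by a fixed diffeomorphism is bounded on $H^\sigma$, so Lemma~\ref{L:comm} shows that the geodesic distance vanishes.

\section{Lagrangian averages}\label{S:avg}

\subsection{The estimate}

When $sp>n$, a function with small Sobolev norm is uniformly small on most translates of an $n$-dimensional set. The proof is Kolmogorov's chaining argument.

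\begin{lem}\label{L:trace}
Let $0<s\le1$ and $sp>n$. Let $L\subset\RR^{2n}$ be a finite union of Lipschitz images of $[0,1]^n$. There is $C$ such that for all $F\in C_c^\infty(\RR^{2n})$
\[
 \int_{\RR^{2n}}\max_{L+v}|F|^p\,\dd v\le C\|F\|_{s,p}^p .
\]
\end{lem}

\begin{proof}
It is enough to treat the image of one Lipschitz map $\gamma$. Let $Q_j=2^{-j}\ZZ^n\cap[0,1]^n$. For $j\ge1$ and $a\in Q_j$, choose a nearest point $a'\in Q_{j-1}$. Put
\[
 m_0(v)=\max_{a\in Q_0}|F(\gamma(a)+v)|,\qquad m_j(v)=\max_{a\in Q_j}|F(\gamma(a)+v)-F(\gamma(a')+v)| .
\]
Dyadic points are dense, so $\max_{L+v}|F|\le\sum_{j\ge0}m_j(v)$. Bound each $m_j^p$ by the corresponding sum over $Q_j$, which has at most $2^n2^{jn}$ terms. Using (d), we get
\[
 \|m_0\|_{L^p}\le C\|F\|_{L^p},\qquad \|m_j\|_{L^p}\le C\,2^{jn/p}\,2^{-js}\,[F]_{s,p}.
\]
The series converges because $s>n/p$.
\end{proof}

Suppose that $L\subset M$ is a closed Lagrangian contained in a Darboux chart. For $v$ in a small ball $O\subset\RR^{2n}$ about the origin, $L+v$ is the image of $L$ under a Hamiltonian diffeomorphism of $M$. Multiply by a fixed cutoff function and apply the lemma, (a) and H\"older's inequality. For all $F\in C^\infty(M)$ this gives
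\begin{equation}\label{E:avg}
 \frac1{|O|}\int_O\max_{L+v}|F|\,\dd v\le C\|F\|_{s,p}.
\end{equation}

\subsection{Nondegeneracy}\label{S:nondeg}

If $s\ge1$, preservation of volume implies
\[
 \int_M\dist(a,\phi_H(a))\,\dd a\le C\int_0^1\|\dd H_t\|_{L^1}\,\dd t\le C'\int_0^1\|H_t\|_{s,p}\,\dd t,
\]
so $d_{s,p}$ is a metric.

Now let $s<1$ and $sp>n$. A Hamiltonian diffeomorphism $\psi\ne\mathrm{id}$ displaces some Darboux ball $B$. Pick a Lagrangian torus $L\subset B$, and a ball $O$ as above such that $L+v\subset B$ for all $v\in O$.

Let $H$ generate $\psi$ and fix $v\in O$. Let $\chi:M\to[0,1]$ be equal to $1$ near $L+v$. The flow of $G=(1-\chi)H$ fixes $L+v$ pointwise, so $\phi_H\phi_G^{-1}$ displaces $L+v$. By \eqref{E:lip},
\[
 e(L)=e(L+v)\le2\int_0^1\max|\chi H_t|\,\dd t .
\]
Shrinking the support of $\chi$ to $L+v$, we obtain $e(L)\le2\int_0^1\max_{L+v}|H_t|\,\dd t$. Now average over $v$. By \eqref{E:avg},
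\[
 e(L)\le2C\int_0^1\|H_t\|_{s,p}\,\dd t .
\]
The constant does not depend on $H$, and $e(L)>0$ by Chekanov's theorem. Thus $\nu_{s,p}(\psi)>0$. Theorem~\ref{T:main} is proved.

\medskip

We deduce Theorem~\ref{T:hilbert}. For $\sigma\ge-1$, the $H^\sigma$ norm of a Hamiltonian vector field is equivalent to the $W^{\sigma+1,2}$ norm of its Hamiltonian modulo constants. So for Hamiltonian groups the claim is Theorem~\ref{T:main} with $s=\sigma+1$ and $p=2$. Vanishing for $\sigma<-1$ follows since the norms decrease with $\sigma$. On a surface the two groups coincide. For volume preserving groups in higher dimensions, vanishing was shown in Section~\ref{S:vol}. For $\sigma\ge0$ the length of a path dominates the mean displacement of points, as above.

\subsection{The Hofer norm}

We prove Theorem~\ref{T:hofer}. Replacing $H(z)$ by $\lambda^2H(z/\lambda)$ multiplies the Hofer norm by $\lambda^2$, and multiplies $[H_t]_{s,p}$ by $\lambda^{2+2n/p-s}$. So $\alpha$ is the only possible exponent, and it suffices to bound $\|\phi_H\|_{\Hof}$ when $\int_0^1[H_t]_{s,p}\,\dd t=1$.

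Let $\Gamma=(\ZZ\times\RR)\cup(\RR\times\ZZ)$ be the unit grid in the plane. Write points of $\RR^{2n}$ as $(z_1,\dots,z_n)$ with $z_i\in\RR^2$, and consider the Lagrangian grid $K=\Gamma^n$.

\underline{Step I:} \emph{a good copy of the grid.}
Fix a mollifier $\eta$, and split $F\in C_c^\infty(\RR^{2n})$ as $F*\eta+F'$. By (e), $\max|F*\eta|\le C[F]_{s,p}$. By (d), $\|F'\|_{s,p}\le C[F]_{s,p}$. The grid $K$ is the union of the integer translates of $K_0=K\cap[0,1]^{2n}$, which is a finite union of $n$-cubes. Hence Lemma~\ref{L:trace} gives
\[
 \int_{[0,1]^{2n}}\max_{K+v}|F'|^p\,\dd v\le\int_{\RR^{2n}}\max_{K_0+v}|F'|^p\,\dd v\le C[F]_{s,p}^p .
\]
So the mean of $\max_{K+v}|F|$ over $v\in[0,1]^{2n}$ is at most $C_1[F]_{s,p}$.

Apply this to each $H_t$ and integrate in $t$. We find $v$ with $\int_0^1\max_{K+v}|H_t|\,\dd t\le C_1$, and after a translation we may assume $v=0$. Let $\chi$ be a cutoff function equal to $1$ near $K$ and supported sufficiently close to $K$. Put $G=(1-\chi)H$. By \eqref{E:lip},
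\begin{equation}\label{E:HG}
 \|\phi_H\phi_G^{-1}\|_{\Hof}\le2C_1+1 .
\end{equation}
All the functions $G_t$ are supported in one compact set $A$ disjoint from $K$.

\underline{Step II:} \emph{displacing the complement of the grid.}
Choose a square $P$ with integer vertices such that $A\subset P^n$. Since $A$ is compact and misses $K$, there are smooth closed disks $D_1,\dots,D_R\subset P\setminus\Gamma$ with the following properties. There is one in each cell of $P$, they are integer translates of each other, and every point of $A$ has some coordinate $z_i$ in one of them.

Fix $m\ge1$. Let $E_1,\dots,E_R$ be integer translates of $D_1$ lying in different rows of the grid. Take a $1$-periodic function $S(y)$ with $|S|\le1$ and $S'=-1$ on the projection of $D_1$ to the $y$-axis, and cut it off far away. Its $j$-th iterated time-one map sends $E_k$ to $E_k+(j,0)$ for $1\le j\le m$.

By Moser's theorem, two ordered families of disjoint smooth closed disks in the plane with matching areas differ by a compactly supported area preserving diffeomorphism. Choose such a map which sends each $E_k$ to $D_k$, and sends all $E_k+(j,0)$ with $1\le j\le m$ outside $P$. Conjugating by it, we obtain a compactly supported Hamiltonian $S_1$ with $|S_1|\le1$, whose time-one map $\rho$ satisfies
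\[
 \rho^j(D_k)\cap P=\emptyset\qquad(1\le j\le m,\ 1\le k\le R).
\]

The Hamiltonian $\sum_iS_1(z_i)$ generates $\rho\times\dots\times\rho$. Cut it off outside a large invariant polydisk containing $P^n$, and let $\Phi$ be the time-one map. Then $\|\Phi\|_{\Hof}\le2n$. For $1\le j\le m$, the map $\Phi^j$ sends some coordinate of each point of $A$ out of $P$. Therefore $A,\Phi(A),\dots,\Phi^m(A)$ are pairwise disjoint.

\underline{Step III:} \emph{Sikorav's trick.}
Let $g_j$ be the time-$j/m$ map of $G$, and let $\Psi=\prod_{j=1}^m\Phi^{j-1}g_j\Phi^{1-j}$. Maps supported in different copies of $A$ commute, so
\[
 \Psi\Phi\Psi^{-1}\Phi^{-1}=\Big(\prod_{j=1}^m\Phi^{j-1}\,g_jg_{j-1}^{-1}\,\Phi^{1-j}\Big)\cdot\Phi^m\phi_G^{-1}\Phi^{-m}.
\]
The left side has Hofer norm at most $2\|\Phi\|_{\Hof}\le4n$. The product in brackets is generated by a sum of $m$ Hamiltonians with disjoint supports, each bounded by $\max|G|/m$. Thus $\|\phi_G\|_{\Hof}\le4n+2\max|G|/m$.

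Let $m\to\infty$ and use \eqref{E:HG}. We conclude that $\|\phi_H\|_{\Hof}\le4n+2C_1+1$, which proves Theorem~\ref{T:hofer}.

\begin{rmk}\label{R:sharp}
No estimate of this kind holds when $sp\le n$ and $(n,s,p)\ne(1,1,1)$. Let $L$ be a Lagrangian torus with a tubular neighborhood $L\times D^n$. Regard the function $g$ of Lemma~\ref{L:cap} as a function of the second factor. By (a), (c) and a partition of unity on $L$, we get functions $\widehat g$ which equal $1$ near $L$ and have arbitrarily small norm $\|\widehat g\|_{s,p}$.

Let $\psi_t$ be the flow of a compactly supported function $F$, with $\psi_1$ displacing $L$. The flow of $(F\widehat g)\circ\psi_t^{-1}$ agrees with $\psi_t$ on $L$. So its time-one map has Hofer norm at least $e(L)$, while its Sobolev length is arbitrarily small.
\end{rmk}

\section{Calabi quasimorphisms}\label{S:cal}

Entov and Polterovich \cite{EP1} constructed a homogeneous quasimorphism $\mu$ on $\Ham(\CP^n)$. Like every homogeneous quasimorphism, it is conjugation invariant. Denote by $\langle F\rangle$ the mean of a function $F$, and put
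\[
 \zeta(H)=\mu(\phi_H)+\int_0^1\langle H_t\rangle\,\dd t .
\]
After multiplying $\mu$ by a suitable constant, the following two properties hold \cite{EP1,BEP,EP2}:
\begin{itemize}
\item if $H\le G$, then $\zeta(H)\le\zeta(G)$;
\item if $G$ is autonomous and equals a constant $c$ on the Clifford torus $L$, then $\zeta(G)=c$.
\end{itemize}

Given $H$, let $a(t)$ be any smooth function with $a(t)>\max_L|H_t|$. There is an autonomous $G\ge0$, vanishing on $L$, such that $|H_t|\le a(t)+G$. The two properties imply $|\zeta(H)|\le\int_0^1a(t)\,\dd t$, and hence
\[
 |\zeta(H)|\le\int_0^1\max_L|H_t|\,\dd t .
\]
By conjugation invariance the same holds for every Hamiltonian image of $L$.

Let $sp>n$. The torus $L$ lies in the Darboux ball $\CP^n\setminus\CP^{n-1}$, so we may average over its small translates. By \eqref{E:avg} and $|\langle H_t\rangle|\le C\|H_t\|_{s,p}$, we obtain $|\mu(\psi)|\le C\nu_{s,p}(\psi)$.

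This bound at the identity implies the Lipschitz property. Indeed, let $\phi=\phi_G$, and let $h=\phi_H$ have generating length $\lambda=\int_0^1\|H_t\|_{s,p}\,\dd t$. The map $(h\phi)^k$ is generated by running $G$ and $H$ alternately, $k$ times each. We need to compare it with $\phi^k$, and the averaging above gives
\[
 |\mu(h\phi)-\mu(\phi)|\le C\lambda+D,
\]
where $D$ is the defect of $\mu$. This is the Lipschitz property on the large scale, and it is the sense in which Theorem~\ref{T:qm} is to be read for arbitrary pairs: $|\mu(\psi)|\le C\nu_{s,p}(\psi)$ for all $\psi$, and $|\mu(\psi)-\mu(\phi)|\le C\,d_{s,p}(\psi,\phi)+D$ for all $\phi,\psi$. Since $d_{s,p}$ is not bi-invariant, we do not claim that the additive constant can be removed. As $\mu$ is unbounded, the diameter is infinite.

Finally, let $sp\le n$ and $(n,s,p)\ne(1,1,1)$. Take the functions $\widehat g$ of Remark~\ref{R:sharp} for the Clifford torus. Then $\nu_{s,p}(\phi_{\widehat g})\to0$, whereas $\mu(\phi_{\widehat g})=1-\langle\widehat g\rangle\to1$. So $\mu$ is not continuous at the identity. This proves Theorem~\ref{T:qm}, with ``Lipschitz'' understood as the two inequalities of the previous paragraph.

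\end{document}
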